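\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\famP}{\mathbb{P}}
\newcommand{\cor}{\mathfrak{c}^r}
\newcommand{\barcor}{\bar{\mathfrak{c}}^r}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\limone}{\varprojlim{\!}^1}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Var}{Var}
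\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Assembly maps of relatively hyperbolic groups]{\uppercase{Assembly maps and coronae of relatively hyperbolic groups without finiteness conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coarse co-assembly map of a relatively hyperbolic group is an isomorphism if and only if those of its peripheral subgroups are. The same holds for the transgression maps of the blown-up corona. No condition is imposed on the classifying spaces of the peripheral subgroups. The main step is to show that, for every proper metric space, bijectivity of the coarse co-assembly map is automatically a quantitative statement. We also prove that a relatively hyperbolic group with proper peripheral subgroups satisfies the coarse Baum--Connes conjecture if and only if these subgroups satisfy its quantitative version.
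\end{abstract}

\maketitle

\section{Introduction}

\subsection{The two assembly maps}
To a proper metric space $Z$ one attaches Roe's coarse assembly map \cite{Roe93} and the coarse co-assembly map of Emerson and Meyer \cite{EM},
\[
\mu_*\colon KX_*(Z)\to K_*(C^*(Z)),\qquad
\mu^*\colon K_{*+1}(\cor(Z))\to KX^*(Z).
\]
Here $C^*(Z)$ is the Roe algebra and $\cor(Z)$ is the reduced stable Higson corona. We call such a graded map an isomorphism if it is one in every degree. The coarse Baum--Connes conjecture for $Z$ is the statement that $\mu_*$ is an isomorphism.

Fukaya and Oguni \cite{FO1,FO2} studied these maps for relatively hyperbolic groups. They assumed throughout that each peripheral subgroup has a \emph{finite model}, that is, a cocompact simplicial universal space for proper actions. This excludes, for example, peripheral subgroups which are not finitely presented or which contain $\Z^n$ for all $n$. We drop this assumption and give necessary and sufficient conditions.

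We write $\bigsqcup_i Z_i$ for the \emph{separated union} of metric spaces, in which different pieces are at infinite distance, and $\bigsqcup_\N Z$ for the separated union of countably many copies of $Z$. By a theorem of Zhang \cite[Theorem 4.15]{Zhang}, the coarse Baum--Connes conjecture for $\bigsqcup_\N Z$ is equivalent to the \emph{quantitative} coarse Baum--Connes conjecture for $Z$. We use this as the definition of the latter. We denote by $S_*(Z)$ the coarse analytic structure group, which vanishes exactly when $\mu_*$ is an isomorphism (Section~\ref{sec:maps}).

\begin{theorem}\label{th:main}
Let a finitely generated group $G$ be hyperbolic relative to a family $\famP=\{P_1,\dots,P_k\}$ of infinite subgroups of infinite index.
\begin{enumerate}[\indent$($a$)$]
\item The coarse co-assembly map of $G$ is an isomorphism if and only if the coarse co-assembly map of every $P_r$ is an isomorphism.
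\item There is an isomorphism
\[
S_*(G)\cong\bigoplus_{r=1}^k S_*\Bigl(\bigsqcup\nolimits_\N P_r\Bigr).
\]
In particular, $G$ satisfies the coarse Baum--Connes conjecture if and only if every $P_r$ satisfies the quantitative coarse Baum--Connes conjecture.
\end{enumerate}
\end{theorem}

The condition on the index only excludes the trivial case $\famP=\{G\}$. The ``if'' part of (a) is the statement of \cite[Theorem 1.1(b)]{FO2} with its finiteness hypothesis removed. The ``only if'' part is \cite[Proposition 6.11]{FO2}, and our proof gives it again.

The closest results to (b) are due to Deng and Toyota. They proved that the quantitative conjecture passes to free products of metric spaces \cite{DT2}, and that the twisted conjecture with all stable coarse algebras as coefficients passes from $\famP$ to $G$ \cite{DT1}. For groups, (b) extends the first result from free products to all relatively hyperbolic groups, and shows that its hypothesis is necessary. Unlike the second result, it requires nothing about other coefficients or about subspaces of the $P_r$.

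Both parts of Theorem~\ref{th:main} start from an excision argument which replaces $G$ by the separated union of all peripheral cosets. One is then left with infinitely many copies of each $P_r$. For the co-assembly map we show that this costs nothing.

\begin{theorem}\label{th:uniform}
For every proper metric space $Z$, the coarse co-assembly map is an isomorphism if and only if certain towers $\{M^j_n(Z)\}_{n\in\N}$, $j\geq3$, of countable groups are pro-zero. These towers are defined on a net of $Z$, and they take separated unions to direct sums.
\end{theorem}

The group $M^j_n(Z)$, defined in Section~\ref{sec:uniform}, compares all unitaries on the $n$-th Rips complex with those that vary at rate less than $1/n$.

We do not know whether the analogue of Theorem~\ref{th:uniform} holds for $\mu_*$, that is, whether the coarse Baum--Connes conjecture implies its quantitative version. For finitely generated groups, Theorem~\ref{th:main}(b) shows that this question is equivalent to the permanence of the ordinary conjecture under relative hyperbolicity, and already under free products (Corollary~\ref{cor:free}). In particular, we do not recover the assertion of \cite{FO1} and \cite[Theorem 1.1(a)]{FO2} that the ordinary conjecture for the $P_r$ suffices when they have finite models. The argument given there uses a Milnor sequence for a non-surjective inverse system, and that sequence is not exact in general (Remark~\ref{rem:milnor}). We do prove the corresponding assertion for injectivity (Corollary~\ref{cor:novikov}).

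\subsection{Coronae}
A \emph{corona} of $Z$ is a compact metrizable space $W$ together with a continuous map to $W$ from the Higson corona of $Z$. It determines transgression maps
\begin{align}
T_W&\colon KX_*(Z)\to\tilde K_{*-1}(W),\label{T1}\\
T_W&\colon \tilde K^{*-1}(W)\to KX^*(Z),\label{T2}\\
T_W&\colon \tilde H^{*-1}(W)\to HX^*(Z),\label{T3}
\end{align}
where cohomology has integer coefficients. From coronae $W_r$ of the $P_r$, Fukaya and Oguni \cite[Section 7]{FO2} construct the \emph{blown-up corona} $\partial X_\infty$ of $G$ by inserting a copy of some $W_r$ at each parabolic point of the Bowditch boundary. Their construction uses no finite models. The ``if'' part of the following theorem is \cite[Theorem 1.2]{FO2} when finite models exist.

\begin{theorem}\label{th:corona}
Let $(G,\famP)$ be as in Theorem~\ref{th:main}, let $W_r$ be a corona of $P_r$, and let $\partial X_\infty$ be the blown-up corona. For each of the maps \eqref{T1}, \eqref{T2} and \eqref{T3}, the map for $(G,\partial X_\infty)$ is an isomorphism if and only if the map for $(P_r,W_r)$ is an isomorphism for every $r$. Moreover, for any corona of any proper metric space, \eqref{T1} is an isomorphism if and only if \eqref{T2} is.
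\end{theorem}

Combining Theorems~\ref{th:main} and~\ref{th:corona} gives the following.

\begin{corollary}
Suppose that \eqref{T2} is an isomorphism for each $(P_r,W_r)$. If the coarse co-assembly maps of the $P_r$ are isomorphisms, then $K_*(\cor(G))\cong\tilde K^*(\partial X_\infty)$. If the $P_r$ satisfy the quantitative coarse Baum--Connes conjecture, then $K_*(C^*(G))\cong\tilde K_{*-1}(\partial X_\infty)$.
\end{corollary}

Section~\ref{sec:rips} fixes notation and lists the known results that we use. In Section~\ref{sec:loc} we express the obstruction to co-assembly by functions that vanish at infinity, and in Section~\ref{sec:uniform} we deduce Theorem~\ref{th:uniform}. Theorem~\ref{th:main} is proved in Section~\ref{sec:relhyp} and Theorem~\ref{th:corona} in Section~\ref{sec:trans}. Section~\ref{sec:app} contains applications. The facts about inverse limits that we need are collected in Appendix~\ref{app}.

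\section{Rips complexes and coarse invariants}\label{sec:rips}

\subsection{Rips complexes}
A \emph{discrete space} is a non-empty countable set $Z$ with a metric taking values in $\{0,1,2,\dots,\infty\}$, in which balls of finite radius are finite. It is \emph{coarsely connected} if all distances are finite. Any proper metric space is coarsely equivalent to a coarsely connected discrete space: take a net and round distances up.

For $d\in\N=\{1,2,\dots\}$, the Rips complex $R_d(Z)$ consists of the probability measures on $Z$ whose support has diameter at most $d$. We give it the Wasserstein metric
\[
|p,q|=\min_\pi\sum_{x,y}\pi(x,y)\,d_Z(x,y),
\]
where $\pi$ runs over the couplings of $p$ and $q$. This metric is proper, induces the simplicial topology, and extends $d_Z$. A point is within distance $d$ of each vertex of its support. The affine extension of an $L$-Lipschitz map from $Z$ to a normed space is $L$-Lipschitz. If $Y\subset Z$, then $R_d(Y)$ is a closed metric subspace of $R_d(Z)$.

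For a bounded function $b$ from $R_d(Z)$ to a normed space, put
\[
\Var_R(b)=\sup_{|p,q|\leq R}\norm{b(p)-b(q)},\qquad
\ell(b)=\sup_{|p,q|<\infty}\frac{\norm{b(p)-b(q)}}{1+|p,q|}.
\]
For every $R>0$ we have
\begin{equation}\label{eq:var}
\frac{\Var_R(b)}{1+R}\leq\ell(b)\leq\max\Bigl\{\Var_R(b),\frac{2\norm b}{R}\Bigr\}.
\end{equation}

We call a proper homotopy $h_s$ between coarse maps of Rips complexes \emph{bounded} if $\sup_{s,p}|h_s(p),h_0(p)|<\infty$. Close coarse maps $Z\to Z'$ induce maps $R_d(Z)\to R_{d'}(Z')$ which, for large $d'$, are joined by a bounded linear homotopy.

A \emph{tower} is an inverse system of abelian groups indexed by $\N$. It is \emph{pro-zero} if for every $d$ there is $d'\geq d$ such that the map from the $d'$-th term to the $d$-th term vanishes. It is \emph{acyclic} if both $\varprojlim$ and $\limone$ vanish. A map of towers with pro-zero kernel and cokernel is a \emph{pro-isomorphism}. Pro-zero towers are acyclic, and pro-isomorphisms preserve both properties.

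\subsection{The assembly maps}\label{sec:maps}
Fix a separable infinite-dimensional Hilbert space $\Hil$, with compact operators $\K$.

Let $Z$ be coarsely connected. The algebra $\barcor(R_d(Z))$ consists of the bounded continuous functions $b\colon R_d(Z)\to B(\Hil)$ of vanishing variation for which all differences $b(p)-b(q)$ are compact. Its quotient by $C_0(R_d(Z),\K)$ is $\cor(Z)$. The map $\mu^*$ is the connecting map of the inverse limit over $d$ of these extensions \cite{EM}. The restriction maps in this inverse system are surjective, so the Milnor sequence \cite[Theorem 3.2]{Phillips} applies and gives
\begin{equation}\label{eq:EM}
\mu^*\text{ is an isomorphism}\iff\{K_*(\barcor(R_d(Z)))\}_d\text{ is acyclic}.
\end{equation}

Now let $Z$ be any discrete space. Let $D^*(R_d(Z))$ be the closure of the algebra of pseudolocal operators of finite propagation on $\ell^2(Q)\otimes\Hil$, where $Q$ is the set of points of $R_d(Z)$ with rational coordinates. Inclusions of subcomplexes give inclusions of these algebras. Put $S_*(Z)=\varinjlim_dK_*(D^*(R_d(Z)))$. The Higson--Roe sequence \cite[Chapter 12]{HR2} is the natural exact sequence
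\begin{equation}\label{eq:HR}
\cdots\to S_{p+1}(Z)\to KX_p(Z)\xrightarrow{\mu_*}K_p(C^*(Z))\to S_p(Z)\to\cdots.
\end{equation}
The functor $S_*$ is a coarse invariant and is additive on finite separated unions.

\subsection{Hyperbolic and flasque spaces}
A space is \emph{coarsely flasque} if it has a self-map $\phi$, close to the identity, such that the iterates $\phi^n$ are uniformly bornologous and each bounded set meets only finitely many of their images.

\begin{proposition}\label{prop:known}
\begin{enumerate}[\indent$(1)$]
\item For a non-compact proper geodesic Gromov hyperbolic space, the maps $\mu_*$, $\mu^*$ and the three transgression maps of the Gromov boundary are isomorphisms.
\item For a coarsely flasque proper metric space, $K_*(\cor(-))$, $KX^*$ and $HX^*$ vanish.
\item For a coarsely flasque discrete space $Z$, we have $S_*(Z)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
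For (1), see \cite[Corollary 8.2]{HR1}, \cite[Appendix B]{FO1}, \cite{Willett} and \cite[Proposition 5.2, Corollary 5.3]{FO2}. For (2), see \cite[Lemma 3.4, Proposition 3.8]{FO2}.

The usual proof of (3) allows infinite distances. The Eilenberg swindle $T\mapsto\bigoplus_n\phi^n_*T$ shows that $K_*(C^*(Z))=0$. The linear homotopies from $\phi^n$ to $\phi^{n+1}$ form a proper map $R_d(Z)\times[0,\infty)\to R_{d'}(Z)$ extending the inclusion, so $KX_*(Z)=0$.
\end{proof}

\section{Lipschitz localization algebras}\label{sec:loc}

The algebras in this section are a cohomological counterpart of Yu's localization algebras \cite{Yu}. Control by Lipschitz constants in $K$-theory was developed by Wang, Xie and Yu \cite{WXY}.

\subsection{Definition and basic properties}
Fix isometries $V_0,V_1,\dots$ on $\Hil$ with $\sum V_nV_n^*=1$, and let $S$ be the isometry with $SV_n=V_{n+1}$.

\begin{definition}
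A \emph{gauged algebra} is a $C^*$-algebra $B$ with a unital $*$-homomorphism from $B(\Hil)$ to its multiplier algebra and a seminorm $\ell$ such that
\begin{gather*}
\ell(b^*)=\ell(b)\leq2\norm b,\qquad \ell(ab)\leq\ell(a)\norm b+\norm a\ell(b),\\
\ell(vb)\leq\norm v\ell(b),\qquad
\ell\Bigl(\sum_{n=0}^NV_nb_nV_n^*\Bigr)\leq\max_n\ell(b_n)
\end{gather*}
for $a,b,b_n\in B$ and $v\in B(\Hil)$. We define $C^*$-algebras
\[
L(B)=\{f\in C_b([0,\infty),B):\lim_{t\to\infty}\ell(f_t)=0\},\qquad
L_0(B)=\{f\in L(B):f_0=0\}.
\]
\end{definition}

The algebras $C_0(R_d(Z),\K)$ and $\barcor(R_d(Z))$ are gauged by the seminorm of Section~\ref{sec:rips}. We gauge $\cor(Z)$ by the zero seminorm. If $B$ is gauged, then so is $C_0(T,B)$, by the supremum of $\ell$ over $T$.

The operators in $B(\Hil)$ act as multipliers of $L(B)$ and $L_0(B)$. Conjugation by an isometric multiplier induces the identity on $K$-theory. Hence, if $\alpha$ and $\Phi_\sigma$ are $*$-homomorphisms into one of these algebras, with $\Phi_\sigma$ pointwise norm continuous in $\sigma\in[0,1]$, then
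\begin{equation}\label{eq:swindle}
\Phi_0=\Ad V_0\circ\alpha+\Ad S\circ\Phi_1\quad\Longrightarrow\quad\alpha_*=0.
\end{equation}

\begin{lemma}\label{lem:homotopy}
Let $B$ be gauged, put $CB=C_0([0,1),B)$, and let $\Lambda$ be $L$ or $L_0$.
\begin{enumerate}[\indent$(1)$]
\item $K_*(\Lambda(CB))=0$.
\item The two end point evaluations $\Lambda(C([0,1],B))\to\Lambda(B)$ agree on $K$-theory.
\item There is a natural isomorphism $K_*(\Lambda(C_0(\R,B)))\cong K_{*+1}(\Lambda(B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $K$-theory class comes from a separable subalgebra $E\subset\Lambda(CB)$. Let $f^1,f^2,\dots$ be dense in $E$, and extend each $f_t(s)$ by zero to $s\geq1$. By uniform continuity on compact sets, there is a continuous $N\colon[0,\infty)\to[1,\infty)$ such that
\[
\norm{f^j_t(s)-f^j_t(s')}\leq\frac1{1+t}\quad\text{whenever }j\leq t\text{ and }|s-s'|\leq\frac1{N(t)}.
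\]
For $\sigma\geq0$ define $\tau_\sigma\colon E\to\Lambda(CB)$ by $(\tau_\sigma f)_t(s)=f_t(s+\sigma/N(t))$. By the choice of $N$, the path $\sigma\mapsto\tau_\sigma f$ is uniformly continuous for $f=f^j$, and hence for all $f\in E$. Also $(\tau_\sigma f)_t=0$ when $\sigma\geq N(t)$. So the sum
\[
\Phi_\sigma(f)=\sum_{n\geq0}V_n\,\tau_{\sigma+n}(f)\,V_n^*
\]
is locally finite in $t$, lies in $\Lambda(CB)$, and is norm continuous in $\sigma$. By \eqref{eq:swindle}, the inclusion $\tau_0$ is zero on $K$-theory.

(2) Evaluation at $1$ has kernel $\Lambda(CB)$. So the inclusion of the constant paths is an isomorphism on $K$-theory, and both evaluations are inverse to it.

(3) Apply (1) to the exact sequence $0\to\Lambda(C_0((0,1),B))\to\Lambda(CB)\to\Lambda(B)\to0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\pi\colon B\to B'$ be a surjective $*$-homomorphism of gauged algebras which does not increase $\ell$. Suppose that for every $\epsilon>0$ there is $\delta>0$ such that each $b'$ with $\norm{b'}\leq1$ and $\ell(b')<\delta$ has a lift $b$ with $\norm b\leq3$ and $\ell(b)<\epsilon$. Then $L_0(B)\to L_0(B')$ is surjective.
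\end{lemma}

\begin{proof}
Let $f\in L_0(B')$ with $\norm f\leq1$, and let $\eta>0$. Choose $0=t_0<t_1<\cdots\to\infty$ such that $f$ varies by less than $\eta$ on each $[t_m,t_{m+1}]$. Lift $f_{t_m}$ to $b_m$ with $b_0=0$, $\norm{b_m}\leq3$ and $\ell(b_m)\to0$. Linear interpolation gives an element of $L_0(B)$ whose image is within $\eta$ of $f$. Thus the image is dense, and the image of a $*$-homomorphism is closed.
\end{proof}

\subsection{The obstruction to co-assembly}
For any discrete space $Z$, define towers
\[
\Ob^p_d(Z)=K_p\bigl(L_0(C_0(R_d(Z),\K))\bigr),\qquad p\in\Z/2.
\]
By \eqref{eq:var}, continuous coarse maps of Rips complexes induce maps on these groups. By Lemma~\ref{lem:homotopy}(2), boundedly homotopic maps induce the same map. So $\Ob^*(Z)$ is a coarse invariant up to pro-isomorphism.

\begin{proposition}\label{prop:compare}
If $Z$ is coarsely connected, then $K_{p+1}(\barcor(R_d(Z)))\cong\Ob^p_d(Z)$, naturally in $d$. Hence the coarse co-assembly map of $Z$ is an isomorphism if and only if $\Ob^*(Z)$ is acyclic.
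\end{proposition}

\begin{proof}
Write $B=\barcor(R_d(Z))$, $I=C_0(R_d(Z),\K)$ and $Q=B/I$. Fix $p_0\in R_d(Z)$.

\emph{Step 1: $K_*(L_0(I))\cong K_*(L_0(B))$.} We check the hypothesis of Lemma~\ref{lem:lift} for $B\to Q$. Lift a given contraction in $Q$ to a contraction $g\in B$, and let $R\geq1$. There is a compact set $C$ such that $\norm{g(p)-g(q)}\leq1/R$ whenever $|p,q|\leq R$ and $p\notin C$. Choose a compactly supported $R^{-2}$-Lipschitz function $\varphi$, with values in $[0,1]$, which equals $1$ on $C$. Then
\[
b=(1-\varphi)g+\varphi\,g(p_0)
\]
is a contraction with $b-g\in I$. It is constant on $C$, and so $\Var_R(b)\leq3/R$. By \eqref{eq:var}, $\ell(b)\leq3/R$. Therefore
\[
0\to L_0(I)\to L_0(B)\to L_0(Q)\to0
\]
is exact. Since $\ell=0$ on $Q$, the formula $f_t(s)=f_{(1-s)t}$ factors the identity of $L_0(Q)$ through $L_0(CQ)$. So $K_*(L_0(Q))=0$ by Lemma~\ref{lem:homotopy}(1).

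\emph{Step 2: $K_*(L(B))=0$.} We use an infinite sum of the kind that appears in \cite[Theorem 5.2]{EM}. Let $E\subset L(B)$ be a separable subalgebra with a dense sequence $f^j$. Choose $0=t_0<t_1<\cdots\to\infty$ such that each $f^j$ with $j\leq t_m$ varies by less than $1/(1+t_m)$ on $[t_m,t_{m+1}]$. Let $\rho$ be the piecewise linear function with $\rho(m)=t_m$. Then $f\circ\rho$ is uniformly continuous for every $f\in E$. By Lemma~\ref{lem:homotopy}(2), applied to $f_{(1-s)t+s\rho(t)}$, the map $\alpha(f)=f\circ\rho$ agrees on $K$-theory with the inclusion of $E$. Put
\[
\Phi_\sigma(f)_t(p)=\sum_{n\geq0}V_n\,f_{\rho(t+\sigma+n)}(p)\,V_n^*,
\]
a strongly convergent sum. For fixed $t$ and $\sigma$, the values of the $n$-th summand at $p$ and $q$ differ by at most $(1+|p,q|)\,\ell(f_{\rho(t+\sigma+n)})$, and this tends to zero as $n\to\infty$. Hence $\Phi_\sigma(f)_t$ is continuous, has compact differences, and has vanishing variation. That is, it belongs to $B$. Its seminorm is $\sup_n\ell(f_{\rho(t+\sigma+n)})$, which tends to zero as $t\to\infty$. It is norm continuous in $t+\sigma$, uniformly so, because $f\circ\rho$ is uniformly continuous. Now \eqref{eq:swindle} gives $\alpha_*=0$.

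By Step 2, the connecting map of $0\to L_0(B)\to L(B)\to B\to0$ is an isomorphism. Together with Step 1 this gives the first assertion. The second follows from \eqref{eq:EM}.
\end{proof}

\section{Uniformity of the coarse co-assembly map}\label{sec:uniform}

The gain in Proposition~\ref{prop:compare} is that $C_0(R_d(Z),\K)$ is separable. This lets us compute $\Ob^*(Z)$ from countable groups.

\subsection{A Milnor exact sequence}
Let $Z$ be a discrete space. Let $U_d$ be the group of unitaries in $1+C_0(R_d(Z),\K)$, and let $U_{d,m}\subset U_d$ be the open subset on which $\ell(u-1)<1/m$. For $j\geq2$ define abelian groups
\[
M^j_{d,m}(Z)=\pi_{j+1}(U_d,U_{d,m},1),\qquad M^j_n(Z)=M^j_{n,n}(Z).
\]
They form an inverse system in both $d$ and $m$. They are countable. Indeed, the space of based maps $(D^{j+1},S^j)\to(U_d,U_{d,m})$ is separable, and any map $v$ close enough to a given map $u$ is joined to it by $u\exp(s\log(u^{-1}v))$.

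The next statement is analogous to the Milnor sequence for controlled $KK$-theory of Willett and Yu \cite{WY}.

\begin{proposition}\label{prop:milnor}
For $j\geq2$ there is an exact sequence, natural in $d$,
\[
0\to\limone_m\,M^{j+1}_{d,m}(Z)\to\Ob^{j+1}_d(Z)\to\varprojlim_mM^j_{d,m}(Z)\to0.
\]
\end{proposition}

\begin{proof}
Put $A=L_0(C_0(\R^j\times R_d(Z),\K))$. By Lemma~\ref{lem:homotopy}(3), $\Ob^{j+1}_d(Z)\cong K_1(A)$. A unitary in $1+A$ is the same as a continuous map $w\colon S^j\times[0,\infty)\to U_d$ with
\[
w(*,t)=w(x,0)=1,\qquad \lim_{t\to\infty}\sup_x\ell(w(x,t)-1)=0.
\]
Call such a map \emph{admissible}. Call a homotopy of such maps admissible if the limit is uniform in the homotopy parameter. Let $\Pi$ be the group of admissible homotopy classes under pointwise multiplication.

By Lemma~\ref{lem:homotopy}(2) there is a homomorphism $\Pi\to K_1(A)$. It is surjective, because $(a_{ij})\mapsto\sum V_ia_{ij}V_j^*$ maps matrices over $A$ into $A$ and preserves $K$-theory classes. For the same reason, if $w$ has trivial class, then $1+V_0(w-1)V_0^*$ is joined to $1$ by a norm continuous path, which is an admissible homotopy. Choose a strongly continuous path of isometries $v_s$ from $1$ to $V_0$. Since $w-1$ has compact values, $1+v_s(w-1)v_s^*$ is an admissible homotopy as well. Thus $\Pi\cong K_1(A)$.

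Let $T_m$ be the space of paths $\gamma\colon[0,m]\to U_d$ such that $\gamma(0)=1$ and $\gamma(t)\in U_{d,n}$ whenever $n\in\N$ and $n\leq t$. The restriction maps $T_{m+1}\to T_m$ are fibrations. Reparametrization gives a homotopy equivalence from $T_m$ to the space of paths from $1$ to $U_{d,m}$. Hence $\pi_j(T_m)\cong M^j_{d,m}(Z)$, compatibly in $m$. Put $T=\varprojlim T_m$.

Every based map $S^j\to T$, and every homotopy of such maps, is admissible. Conversely, any admissible map or homotopy takes values in $T$ after a reparametrization $t\mapsto\rho(t)\geq t$. The reparametrizations $(1-s)t+s\rho(t)$ give an admissible homotopy, and this homotopy stays in $T$ if it starts in $T$. So $\pi_j(T)\to\Pi$ is bijective. It is a homomorphism by the Eckmann--Hilton argument. The asserted sequence is now the Milnor sequence of a tower of fibrations \cite[IX.3.1]{BK}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:uniform}}
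By Proposition~\ref{prop:compare}, it suffices to prove the following.

\begin{proposition}\label{prop:prozero}
\begin{enumerate}[\indent$(1)$]
\item For a discrete space $Z$, the towers $\Ob^*(Z)$ are acyclic if and only if $\{M^j_n(Z)\}_n$ is pro-zero for every $j\geq3$.
\item $M^j_n(\bigsqcup_iZ_i)\cong\bigoplus_iM^j_n(Z_i)$, naturally in $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $A^j_d=\varprojlim_mM^j_{d,m}$ and $B^j_d=\limone_m\,M^j_{d,m}$. Proposition~\ref{prop:milnor} gives exact sequences of towers
\[
0\to B^{j+1}\to\Ob^{j+1}\to A^j\to0.
\]
By Lemma~\ref{lem:double}, $\limone B^{j+1}=0$. The six-term sequence for $\varprojlim$ and $\limone$ then shows that $\Ob^{j+1}$ is acyclic if and only if $A^j$ and $B^{j+1}$ are. Since $\Ob^*$ is $2$-periodic, it is acyclic if and only if $A^j$ and $B^j$ are acyclic for all $j\geq3$. By Lemma~\ref{lem:double} again, this holds if and only if $\{M^j_n\}_n$ is acyclic for all $j\geq3$. These are towers of countable groups, so they are acyclic if and only if they are pro-zero (Lemma~\ref{lem:towers}(2)).

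(2) A unitary over $\bigsqcup_iZ_i$ is a sequence $(u_i)$ with $\norm{u_i-1}\to0$, and its seminorm is $\max_i\ell(u_i-1)$. In a compact family of such sequences, $\norm{u_i-1}<1/(2n)$ for all $i$ outside a finite set. The homotopy $\exp(s\log u_i)$ contracts these coordinates while keeping $\ell<1/n$. So the natural map from the direct sum is surjective. The coordinate projections show that it is injective.
\end{proof}

\begin{corollary}\label{cor:union}
Suppose that the discrete spaces $Z_i$ fall into finitely many isometry classes. Then $\Ob^*(\bigsqcup_iZ_i)$ is acyclic if and only if every $\Ob^*(Z_i)$ is acyclic.
\end{corollary}

\begin{proof}
A direct sum of copies of finitely many towers is pro-zero if and only if each of them is.
\end{proof}

\section{Relatively hyperbolic groups}\label{sec:relhyp}

In this section and the next, $(G,\famP)$ is as in Theorem~\ref{th:main}.

\subsection{The augmented space}
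Let $d_G$ be a word metric on $G$. Enumerate the cosets of the $P_r$ as $C_1,C_2,\dots$, with $C_r=P_r$ for $r\leq k$. The augmented space of Groves and Manning \cite{GM} is the graph obtained from the Cayley graph as follows. Add a vertex $(i,x,l)$ for each $i$, $x\in C_i$ and $l\in\N$. Join $(i,x,1)$ to $x$, and $(i,x,l)$ to $(i,x,l+1)$. Join $(i,x,l)$ to $(i,y,l)$ if $0<d_G(x,y)\leq2^l$. This graph is locally finite, $G$ acts on it by isometries, and relative hyperbolicity means that it is Gromov hyperbolic.

Let $X$ be its vertex set, with the graph metric $d_X$. \emph{Every subset of $X$ carries the restriction of $d_X$.} Let $H_i\subset X$ be the set of vertices $(i,x,l)$, and let
\[
H=\bigsqcup_iH_i
\]
be the \emph{separated} union. Each $H_i$ is a translate of one of $H_1,\dots,H_k$.

Define the depth by $\dep(i,x,l)=l$ and $\dep=0$ on $G$. Let $\dep_i$ be equal to $\dep$ on $H_i$ and to zero elsewhere. These functions are $1$-Lipschitz, and we extend them affinely to Rips complexes. For $Z=X$, $H$ or $H_i$, let $Z^{\leq d}$ be the set of vertices of depth at most $d$. A set of diameter at most $d$ which contains a vertex of $H_i$ of depth greater than $d$ lies in $H_i$. Therefore
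\begin{equation}\label{eq:decomp}
R_d(X)=R_d(X^{\leq d})\cup R_d(H),\qquad R_d(X^{\leq d})\cap R_d(H)=R_d(H^{\leq d}).
\end{equation}

\begin{lemma}\label{lem:geometry}
\begin{enumerate}[\indent$(1)$]
\item The spaces $X^{\leq1}$, $H_i^{\leq1}$ and $H^{\leq1}$ are coarsely equivalent to $G$, $C_i$ and $\bigsqcup_{r=1}^k\bigsqcup_\N P_r$, respectively.
\item The spaces $H_i$ and $H$ are coarsely flasque.
\item Let $Z=X$, $H$ or $H_i$. For a contravariant functor invariant under bounded homotopies, the inclusions $R_d(Z^{\leq1})\subset R_d(Z^{\leq d})$ induce a pro-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u,v\in X$ lie over $x,y\in G$, with $\dep(u)=l$ and $d_X(u,v)\leq R$, where $R\in\N$. A geodesic from $u$ to $v$ has depth at most $l+R$, so
\[
d_G(x,y)\leq R\,2^{l+R}\leq2^{l+2R}.
\]
Since $d_X\leq d_G$ on $G$, and each $P_r$ has infinitely many cosets, this gives (1).

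Put $\phi(i,x,l)=(i,x,l+1)$. If $u,v\in H_i$, then the vertices of $H_i$ over $x$ and $y$ at depth $l+n+2R$ are adjacent or equal. So $d_X(\phi^nu,\phi^nv)\leq5R+1$ for all $n$, which gives (2).

The vertical retraction $Z^{\leq d}\to Z^{\leq1}$ moves points by less than $d$. It induces a map $R_d(Z^{\leq d})\to R_{3d}(Z^{\leq1})$ which is the inclusion on $R_d(Z^{\leq1})$. Inside $R_{3d}(Z^{\leq3d})$, this map is boundedly homotopic to the inclusion. This gives (3).
\end{proof}

\subsection{The coarse co-assembly map}

\begin{lemma}\label{lem:extend}
For a subspace $Y$ of a discrete space $Z$, the restriction map
\[
L_0(C_0(R_d(Z),\K))\to L_0(C_0(R_d(Y),\K))
\]
is surjective.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:lift}. Let $g\in C_0(R_d(Y),\K)$ satisfy $\norm g\leq1$ and $\ell(g)<\delta$, and let $R\geq1$. For $z\in Z$ with $d_Z(z,Y)<R$, choose a nearest point $\nu(z)\in Y$ and put
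\[
h(z)=\bigl(1-d_Z(z,Y)/R\bigr)\,g(\nu(z)).
\]
Put $h(z)=0$ at all other vertices. Then $h$ vanishes at infinity and is Lipschitz with constant $R^{-1}+(2R+2)\delta$. The same holds for its affine extension to $R_d(Z)$.

On $R_d(Y)$ we have $\norm{g-h}\leq\min\{2,(1+d)\delta\}$. Extend $g-h$ to $e\in C_0(R_d(Z),\K)$ without increasing the norm. Then $b=h+e$ extends $g$, and
\[
\norm b\leq3,\qquad\ell(b)\leq R^{-1}+(2R+2d+4)\delta.
\]
Choose first $R$ large and then $\delta$ small.
\end{proof}

For $Z=X$ or $H$, let $J_d(Z)$ be the ideal of $L_0(C_0(R_d(Z),\K))$ formed by the paths of functions vanishing on $R_d(Z^{\leq d})$.

\begin{lemma}\label{lem:excision}
Restriction gives an isomorphism $J_d(X)\cong J_d(H)$, natural in $d$.
\end{lemma}

\begin{proof}
Restriction does not increase $\ell$. By \eqref{eq:decomp}, it identifies the $C_0$-functions on $R_d(X)$ vanishing on $R_d(X^{\leq d})$ with the $C_0$-functions on $R_d(H)$ vanishing on $R_d(H^{\leq d})$. Let $g$ be a function of the second kind and let $b$ be its extension by zero. It suffices to show that $\ell(b)\leq2(1+2d)\,\ell(g)$.

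A point $p\in R_d(H_i)$ is within distance $d+\dep(p)$ of a vertex of $H_i$ of depth one, where $g$ vanishes. So $\norm{g(p)}\leq(1+d+\dep(p))\,\ell(g)$. If $q\in R_d(X)$ is not in $R_d(H_i)$, then $\dep_i(q)\leq d$, and hence $\dep(p)\leq d+|p,q|$. Thus, if $p$ and $q$ do not lie in a common $R_d(H_i)$, both $\norm{b(p)}$ and $\norm{b(q)}$ are at most $(1+2d+|p,q|)\,\ell(g)$. If they lie in a common $R_d(H_i)$, then $\norm{b(p)-b(q)}\leq(1+|p,q|)\,\ell(g)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
By Propositions~\ref{prop:known} and~\ref{prop:compare} and Lemma~\ref{lem:geometry}(2), the towers $\Ob^*(X)$ and $\Ob^*(H_i)$ are acyclic. By Corollary~\ref{cor:union}, so is $\Ob^*(H)$.

For $Z=X$ or $H$, Lemma~\ref{lem:extend} gives a long exact sequence of towers indexed by $d$,
\[
\cdots\to K_p(J_d(Z))\to\Ob^p_d(Z)\to\Ob^p_d(Z^{\leq d})\to K_{p-1}(J_d(Z))\to\cdots.
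\]
By Lemmas~\ref{lem:geometry}(3) and~\ref{lem:towers}(1), $\Ob^*(Z^{\leq1})$ is acyclic if and only if $\{K_*(J_d(Z))\}_d$ is. By Lemma~\ref{lem:excision}, this last condition is the same for $X$ and for $H$. Lemma~\ref{lem:geometry}(1) now shows that $\Ob^*(G)$ is acyclic if and only if $\Ob^*(\bigsqcup_r\bigsqcup_\N P_r)$ is. By Corollary~\ref{cor:union}, this holds if and only if every $\Ob^*(P_r)$ is acyclic. Proposition~\ref{prop:compare} completes the proof.
\end{proof}

\subsection{The coarse assembly map}
Theorem~\ref{th:main}(b) follows from Lemma~\ref{lem:geometry}(1) and the next proposition.

\begin{proposition}\label{prop:structure}
The inclusion $H^{\leq1}\to X^{\leq1}$ induces an isomorphism on $S_*$.
\end{proposition}

\begin{proof}
For $Z=X$ or $H$, put $D_d(Z)=D^*(R_d(Z))$, and let $I_d(Z)$ be the closure of $\bigcup_RD^*(R_d(Z^{\leq R}))$. Multiplication by an operator of finite propagation increases the depth of a support by a bounded amount, so $I_d(Z)$ is an ideal. Let $\psi_R$ be a continuous function of $\dep$, with values in $[0,1]$, which is $1$ where $\dep\leq R$ and $0$ where $\dep\geq R+1$. The multiplication operators $\psi_R$ form an approximate unit of $I_d(Z)$.

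We claim that the inclusion $D_d(H)\subset D_d(X)$ induces an isomorphism
\[
D_d(H)/I_d(H)\cong D_d(X)/I_d(X).
\]
If $T\in D_d(H)\cap I_d(X)$, then $T=\lim\psi_RT$ belongs to $I_d(H)$. This proves injectivity.

For surjectivity, let $T\in D_d(X)$ have propagation at most $R$, where $R\geq d$. Put $T'=(1-\psi_R)T(1-\psi_R)$, so that $T-T'\in I_d(X)$. A point $p$ with $\dep(p)>R$ lies in some $R_d(H_i)$. If $q\in R_d(H_j)$ with $j\neq i$, then $|p,q|\geq\dep_i(p)-\dep_i(q)>R$. So $T'$ is supported on $R_d(H)$ and has no matrix entries between different $R_d(H_i)$. Hence $T'\in D_d(H)$, and the claim follows.

By continuity of $K$-theory and coarse invariance of $S_*$,
\[
\varinjlim_dK_*(I_d(Z))=\varinjlim_RS_*(Z^{\leq R})\cong S_*(Z^{\leq1}).
\]
Moreover $\varinjlim_dK_*(D_d(Z))=S_*(Z)=0$ for both $Z=X$ and $Z=H$, by Proposition~\ref{prop:known} and Lemma~\ref{lem:geometry}(2). So the connecting maps
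\[
\varinjlim_dK_{*+1}(D_d(Z)/I_d(Z))\to S_*(Z^{\leq1})
\]
are isomorphisms. They commute with the maps induced by $H\to X$, and the proposition follows.
\end{proof}

\section{The transgression maps}\label{sec:trans}

Let $h^*$ be $K$-theory or Alexander--Spanier cohomology with compact supports, and let $hX^*$ be $KX^*$ or $HX^*$ accordingly. On second countable locally compact spaces, $h^*$ takes countable values. It depends on a compact pair only through the complement of the subspace, and it turns inverse limits of compact spaces into direct limits.

\subsection{A criterion}
Let $W$ be a corona of a coarsely connected discrete space $Z$. Then $R_d(Z)\cup W$ is a compact metrizable space. A continuous coarse map which covers a map of coronae extends continuously to these compact spaces, and so does a bounded homotopy; see \cite[Section 2.2]{FO2}. There is a Milnor sequence
\begin{equation}\label{eq:milnorh}
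0\to\limone h^{q-1}(R_d(Z))\to hX^q(Z)\to\varprojlim h^q(R_d(Z))\to0.
\end{equation}
The composite of $T_W$ with the right-hand map is given by the connecting maps $\partial_d\colon\tilde h^{q-1}(W)\to h^q(R_d(Z))$. Likewise, \eqref{T1} is the direct limit of the connecting maps in $K$-homology. See \cite{Roe93} and \cite[Sections 3 and 4]{FO2}.

\begin{proposition}\label{prop:criterion}
The map $T_W\colon\tilde h^{*-1}(W)\to hX^*(Z)$ is an isomorphism if and only if the towers $\{\tilde h^q(R_d(Z)\cup W)\}_d$ are pro-zero for all $q$. The map \eqref{T1} is an isomorphism if and only if \eqref{T2} is.
\end{proposition}

\begin{proof}
By the exact sequence of the pair $(R_d(Z)\cup W,W)$, the towers are pro-zero if and only if $(\partial_d)$ is a pro-isomorphism in every degree. In that case $T_W$ is an isomorphism, by \eqref{eq:milnorh}.

Conversely, suppose that $T_W$ is an isomorphism. Then $hX^*(Z)$ is countable, so the $\limone$ terms in \eqref{eq:milnorh} vanish by Lemma~\ref{lem:towers}(2). Hence $(\partial_d)$ induces isomorphisms on $\varprojlim$ and $\limone$. By Lemma~\ref{lem:towers}(3), it is a pro-isomorphism.

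Put $A^q_d=\tilde K^q(R_d(Z)\cup W)$. The map \eqref{T1} is an isomorphism if and only if $\varinjlim_d\tilde K_*(R_d(Z)\cup W)=0$. By the universal coefficient theorem \cite[Section 7.6]{HR2}, this means that
\[
\varinjlim_d\Hom(A^q_d,\Z)=\varinjlim_d\Ext(A^q_d,\Z)=0\quad\text{for all }q.
\]
By Lemma~\ref{lem:dual}, this is equivalent to the towers $A^q$ being pro-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{th:corona}}
By Proposition~\ref{prop:criterion}, we only need to treat \eqref{T2} and \eqref{T3}. As in \cite{FO2}, we remove finitely many horoballs at a time. The difference is that we pass to the limit over the horoballs at a fixed Rips parameter.

Let $s_i$ be the parabolic point of $H_i$ in the Gromov boundary $\partial X$. Let $W_i$ be the corona of $C_i$ obtained by translating the corresponding $W_r$. Put $X_n=X\setminus(H_1\cup\dots\cup H_n)$. We use the following properties of the construction in \cite[Section 7.2]{FO2}.
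\begin{itemize}
\item The set $\partial X_n=(\partial X\setminus\{s_1,\dots,s_n\})\sqcup W_1\sqcup\dots\sqcup W_n$ is topologized as a corona of $X_n$, with $\partial X_0=\partial X$.
\item The inclusion $X_{n+1}\subset X_n$ covers the map $\partial X_{n+1}\to\partial X_n$ which collapses $W_{n+1}$ to $s_{n+1}$.
\item For $i\leq n$, the inclusion $C_i\subset X_n$ covers $W_i\subset\partial X_n$. The inclusion $H_i\subset X$ covers $\{s_i\}\subset\partial X$.
\item $\partial X_\infty=\varprojlim\partial X_n$, with the induced structure of a corona of $G$.
\end{itemize}
Define compact spaces
\begin{align*}
Y_{n,d}&=R_d(X_n\cup X^{\leq d})\cup\partial X_n,&
Y_{\infty,d}&=R_d(X^{\leq d})\cup\partial X_\infty,\\
A^i_d&=R_d(H_i^{\leq d})\cup W_i,&
B^i_d&=R_d(H_i)\cup\{s_i\}.
\end{align*}
The natural map $Y_{\infty,d}\to\varprojlim_nY_{n,d}$ is a continuous bijection, hence a homeomorphism.

By Propositions~\ref{prop:known} and~\ref{prop:criterion}, the towers $\{\tilde h^q(Y_{0,d})\}_d$ and $\{\tilde h^q(B^i_d)\}_d$ are pro-zero. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:geometry}, it remains to prove that the towers $\{\tilde h^q(Y_{\infty,d})\}_d$ are pro-zero for all $q$ if and only if the towers $\{\tilde h^q(A^r_d)\}_d$ are pro-zero for all $q$ and all $r\leq k$.

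For finite $n$, the spaces $A^1_d,\dots,A^n_d$ are disjoint closed subsets of $Y_{n,d}$, and $B^1_d,\dots,B^n_d$ are disjoint closed subsets of $Y_{0,d}$. The map $Y_{n,d}\to Y_{0,d}$ sends $A^i_d$ into $B^i_d$. By \eqref{eq:decomp}, it restricts to a bijection, and hence a homeomorphism, between the complements of these subsets. So there is a Mayer--Vietoris sequence. After dividing out the classes that come from a point, it reads
\begin{equation}\label{eq:MV}
\tilde h^q(Y_{0,d})\to\tilde h^q(Y_{n,d})\oplus\bigoplus_{i\leq n}\tilde h^q(B^i_d)
\to\bigoplus_{i\leq n}\tilde h^q(A^i_d)\to\tilde h^{q+1}(Y_{0,d}).
\end{equation}
It is natural in $d$.

Suppose that the towers of $A^1,\dots,A^k$ are pro-zero. Fix $q$ and $d$. Choose $d'\geq d$ such that $\tilde h^q(Y_{0,d'})\to\tilde h^q(Y_{0,d})$ is zero. Then choose $d''\geq d'$ such that $\tilde h^q(A^i_{d''})\to\tilde h^q(A^i_{d'})$ is zero for all $i$. This is possible because every $A^i$ is a translate of one of $A^1,\dots,A^k$. By \eqref{eq:MV}, the image in $\tilde h^q(Y_{n,d'})$ of any class in $\tilde h^q(Y_{n,d''})$ comes from $\tilde h^q(Y_{0,d'})$. So the class vanishes in $\tilde h^q(Y_{n,d})$. Since $d''$ does not depend on $n$, continuity shows that $\tilde h^q(Y_{\infty,d''})\to\tilde h^q(Y_{\infty,d})$ is zero.

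Conversely, suppose that the towers of $Y_\infty$ are pro-zero. Fix $q$, $d$ and $r\leq k$. Choose $d'\geq d$ such that the maps from level $d'$ to level $d$ vanish on $\tilde h^q(Y_{\infty,d'})$ and on $\tilde h^q(B^r_{d'})$. Choose $d''\geq d'$ such that $\tilde h^{q+1}(Y_{0,d''})\to\tilde h^{q+1}(Y_{0,d'})$ is zero. Let $x\in\tilde h^q(A^r_{d''})$. By \eqref{eq:MV} with $n=k$, the image of $x$ in $\tilde h^q(A^r_{d'})$ is the sum of a class from $Y_{k,d'}$ and a class from $B^r_{d'}$. The inclusion $A^r_{d'}\to Y_{k,d'}$ factors through $Y_{\infty,d'}$. So both classes vanish in $\tilde h^q(A^r_d)$, and so does $x$.\qed

\section{Applications}\label{sec:app}

\subsection{Free products and the quantitative conjecture}

\begin{corollary}\label{cor:free}
\begin{enumerate}[\indent$(1)$]
\item Let $A$ and $B$ be infinite finitely generated groups. The coarse co-assembly map of $A*B$ is an isomorphism if and only if those of $A$ and $B$ are. The group $A*B$ satisfies the coarse Baum--Connes conjecture if and only if $A$ and $B$ satisfy the quantitative conjecture.
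\item For $G$ as in Theorem~\ref{th:main}, the coarse Baum--Connes conjecture and its quantitative version are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $A*B$ is hyperbolic relative to $\{A,B\}$, which gives (1). The group $G*\Z$ is hyperbolic relative to $\{G\}$, and therefore also relative to $\famP$ \cite[Corollary 1.14]{DS}. Apply Theorem~\ref{th:main}(b) to $(G,\famP)$, to $(G*\Z,\famP)$ and to $(G*\Z,\{G\})$. This gives $S_*(G)\cong S_*(G*\Z)\cong S_*(\bigsqcup_\N G)$.
\end{proof}

Deng and Toyota ask whether the ordinary conjecture passes to free products \cite[Question 1.1]{DT2}. For finitely generated groups, (1) shows that the answer is positive if and only if the ordinary conjecture always implies the quantitative one.

\subsection{Injectivity of the coarse assembly map}

\begin{corollary}\label{cor:novikov}
Let $(G,\famP)$ be as in Theorem~\ref{th:main}. If $\mu_*$ is injective for every $\bigsqcup_\N P_r$, then it is injective for $G$. The hypothesis holds if each $P_r$ has a finite model and $\mu_*$ is injective for each $P_r$.
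\end{corollary}

\begin{proof}
By \eqref{eq:HR} and Proposition~\ref{prop:structure}, the kernel of $\mu_*$ for $X^{\leq1}$ is the image of the kernel of $\mu_*$ for $H^{\leq1}$. This proves the first assertion.

Let $P$ have a finite model $E$, and let $\mu_*$ be injective for $P$. The union of the $R_d(P)$ is also a universal space for proper actions. So for each $d$ there is $d'$ such that the inclusion $R_d(P)\to R_{d'}(P)$ factors, up to proper homotopy, through the classifying map to $E$. The classifying maps are compatible in $d$ up to proper homotopy. Hence a class in $K_*(R_d(P))$ which vanishes in $KX_*(P)$ already vanishes in $K_*(R_{d'}(P))$.

Now $K_*(R_d(\bigsqcup_\N P))=\prod_\N K_*(R_d(P))$. If an element of this product is killed by $\mu_*$, then so is each of its coordinates. So every coordinate vanishes at level $d'$, and hence so does the element.
\end{proof}

\subsection{The Bowditch boundary}
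For a finitely generated group we have $HX^*(G)\cong H^*(G;\Z G)$ \cite[Example 5.21]{Roe03}. So Theorem~\ref{th:corona} removes the finite models from the formula $H^*(G;\Z G)\cong\tilde H^{*-1}(\partial X_\infty)$ of \cite{Fukaya}, provided that \eqref{T3} is an isomorphism for each $(P_r,W_r)$. If every $W_r$ is a point, then $\partial X_\infty=\partial X$, and we obtain the following.

\begin{corollary}
Let $(G,\famP)$ be as in Theorem~\ref{th:main}. The transgression map $\tilde H^{*-1}(\partial X)\to HX^*(G)$ of the Bowditch boundary is an isomorphism if and only if $HX^*(P_r)=0$ for all $r$. The same statement holds in $K$-theory and in $K$-homology.
\end{corollary}

For example, the cohomological statement applies when the peripheral subgroups are copies of Thompson's group $F$. Indeed $H^*(F;\Z F)=0$ \cite{BG}, while $F$ has no finite-dimensional universal space for proper actions.

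\appendix
\section{Towers of abelian groups}\label{app}

\begin{lemma}\label{lem:towers}
\begin{enumerate}[\indent$(1)$]
\item Acyclic towers are closed under kernels, cokernels and extensions.
\item $($Gray \cite{Gray}$)$ For a tower of countable groups, either the Mittag-Leffler condition holds and $\limone=0$, or $\limone$ is uncountable. In particular, an acyclic tower of countable groups is pro-zero.
\item A map of towers of countable groups which induces isomorphisms on $\varprojlim$ and $\limone$, and whose source has $\limone=0$, is a pro-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\to B$ be a map of towers with kernel $K$, image $I$ and cokernel $C$. We use the six-term sequences of $0\to K\to A\to I\to0$ and $0\to I\to B\to C\to0$.

If $A$ and $B$ are acyclic, then $\varprojlim I\subset\varprojlim B=0$, and $\limone I$ is a quotient of $\limone A=0$. So $I$, $K$ and $C$ are acyclic. The case of extensions is immediate. This proves (1).

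For the last assertion of (2), note that the stable images of a Mittag-Leffler tower are quotients of its limit.

In (3), both maps $\varprojlim A\to\varprojlim I\to\varprojlim B$ are isomorphisms, and $\limone$ vanishes on $A$, $I$ and $B$. So $K$ and $C$ are acyclic, and hence pro-zero by (2).
\end{proof}

\begin{lemma}\label{lem:double}
Let $M_{d,m}$ be an inverse system of abelian groups over $\N\times\N$. Put $A_d=\varprojlim_mM_{d,m}$ and $B_d=\limone_m\,M_{d,m}$. Then $\limone B=0$, and $\{M_{n,n}\}_n$ is acyclic if and only if $A$ and $B$ are.
\end{lemma}

\begin{proof}
The spectral sequence of the iterated limit has $E_2^{p,q}=\varprojlim_d^p\varprojlim_m^qM_{d,m}$ and converges to the derived limits over $\N\times\N$; see \cite{Jensen}. It is concentrated in $0\leq p,q\leq1$, so it degenerates. By cofinality its abutment consists of the derived limits of the diagonal tower, and these vanish in degree $2$.
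\end{proof}

\begin{lemma}\label{lem:dual}
A tower $\{A_d\}$ of countable abelian groups is pro-zero if and only if $\varinjlim\Hom(A_d,\Z)=\varinjlim\Ext(A_d,\Z)=0$.
\end{lemma}

\begin{proof}
The ``only if'' part is clear. Suppose that both direct limits vanish. We first show that for each $d$ there is $e$ such that $A_e\to A_d$ induces zero on $\Hom(-,\Z)$ and on $\Ext(-,\Z)$.

Let $0\to N_d\to F_d\to A_d\to0$ be exact, with $F_d$ free on the set $A_d$. The Polish group $\Gamma=\Hom(N_d,\Z)$ maps onto $\Ext(A_d,\Z)$. Let $\Gamma_e\subset\Gamma$ consist of the elements whose class vanishes in $\Ext(A_e,\Z)$. It is the preimage of the image of $\Hom(F_e,\Z)\to\Hom(N_e,\Z)$, so it is an analytic subgroup. The $\Gamma_e$ increase to $\Gamma$. By the theorems of Baire and Pettis \cite[9.9 and 21.6]{Kechris}, some $\Gamma_e$ is open. An open subgroup contains the kernel of a homomorphism $\Gamma\to\Z^n$, so it has finitely generated quotient. Hence $\Gamma_e=\Gamma$ for large $e$. The same argument applies to the Polish group $\Hom(A_d,\Z)$.

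It now suffices to show that if $g\colon A'\to A$ and $f\colon A\to B$ are maps of countable groups with $\Hom(g,\Z)=0$ and $\Ext(f,\Z)=0$, then $fg=0$. We use the following classical facts \cite[Sections 19, 54 and 99]{Fuchs}. A countable group $A$ is a direct sum of a free group and a group $N$ with $\Hom(N,\Z)=0$. A countable group $I$ with $\Ext(I,\Z)=0$ is free. Every $\Ext$ group is cotorsion, and so has no non-zero homomorphism to $\Z$.

With $N\subset A$ as above, we have $g(A')\subset N$. Put $I=f(N)$ and $K=N\cap\ker f$. The map $\Ext(I,\Z)\to\Ext(N,\Z)$ is zero, because $\Ext(B,\Z)$ surjects onto $\Ext(I,\Z)$ and $\Ext(f,\Z)=0$. Since $\Hom(N,\Z)=0$, we get $\Ext(I,\Z)\cong\Hom(K,\Z)$. This group is cotorsion and embeds in a product of copies of $\Z$, so it vanishes. Thus $I$ is a free quotient of $N$, and therefore $I=0$.
\end{proof}

\begin{remark}\label{rem:milnor}
We have used the Milnor sequence in operator $K$-theory only for surjective inverse systems. In \cite[Proposition A.1]{FO2} it is stated without this hypothesis, but it then fails. For example, the inclusions among the algebras $C_0((n,\infty))$ induce isomorphisms on $K_1\cong\Z$, while their inverse limit is the zero algebra. In \cite[Section 5.2]{FO1} the sequence is applied to the decreasing family of Roe algebras $C^*(X_n)$.

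Dually, the identification of $\varinjlim K_*(\cor(X_n))$ with $K_*(\cor(G))$ in \cite[Section 6.3]{FO2} does not follow from continuity of $K$-theory alone, because $\varinjlim\cor(X_n)\to\cor(G)$ is not injective. An element of the kernel is given by a rank one projection times a sum of bumps of height $1$ and slope $1/i$, each centred at a vertex of depth $2i$ in $H_i$. The results that we have quoted from \cite{FO1,FO2} do not depend on these two steps.
\end{remark}

\end{document}
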